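\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\rss}{\mathcal C_{\mathrm{rss}}}

\begin{document}

\title[A short proof of primeness for lattices in products]
{A short proof of primeness for II$_1$ factors of irreducible lattices in products of rank one groups}
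\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drimbe, Hoff and Ioana showed that if an icc group $\Gamma$ is measure equivalent to a product of non-elementary hyperbolic groups, then every tensor product decomposition of $L(\Gamma)$ comes from a direct product decomposition of $\Gamma$. They deduced that icc irreducible lattices in products of rank one simple Lie groups have prime II$_1$ factors. We give a short proof of both theorems. Its main ingredient is a criterion, valid for all icc groups, for a tensor decomposition to come from the group. The two direct factors of $\Gamma$ are given by an explicit formula, and the proof needs neither ultrapowers nor commensurability arguments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of results}
A II$_1$ factor is {\it prime} when it has no decomposition $P_1\ovt P_2$ with both $P_1$ and $P_2$ of type II$_1$. The free group factors are prime, by work of Popa \cite{Po83} in the uncountable case and of Ge \cite{Ge96} in the countable case. Ozawa's solidity theorem \cite{Oz03} gave the same conclusion for all icc hyperbolic groups, and Ozawa and Popa \cite{OP03} went on to determine the tensor decompositions of $L(\Gamma)$ when $\Gamma$ is a product of such groups. Irreducible lattices of higher rank were first reached by Drimbe, Hoff and Ioana \cite{DHI16}.

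The purpose of this paper is to give a short proof of the two main theorems of \cite{DHI16}. The first concerns lattices $\Gamma<G_1\times\dots\times G_n$ which are {\bf irreducible}, meaning that $\Gamma$ has dense image in $\prod_{k\neq j}G_k$ for each $j$.

\begin{main}[{\cite[Theorem A]{DHI16}}]\label{A}
Let $G_1,\dots,G_n$, $n\geq1$, be locally compact second countable groups, each containing a non-elementary hyperbolic group as a lattice. Suppose that at least one of them has no compact open normal subgroup. Then $L(\Gamma)$ is prime for every icc irreducible lattice $\Gamma<G_1\times\dots\times G_n$.

This applies whenever the $G_j$ are connected non-compact simple real Lie groups of rank one with finite center.
\end{main}

Examples include $\mathrm{PSL}_2(\mathbb Z[\sqrt2])$ and $\mathrm{PSL}_2(\mathbb Z[1/p])$, for $p$ prime. In \cite{DHI16} it is also assumed that no element of $\Gamma\setminus\{e\}$ centralizes an open subgroup. That assumption makes certain actions free, and we will not need it.

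A {\bf coupling} of two countable groups is a non-zero standard measure space on which they act by commuting, free, measure preserving actions, each with a fundamental domain of finite measure. The groups are {\bf measure equivalent} if a coupling exists. Recall also that a decomposition $M=P_1\ovt P_2$ into II$_1$ factors determines, for each $t>0$, an {\bf amplified decomposition} $M=P_1^t\ovt P_2^{1/t}$, unique up to unitary conjugacy \cite{OP03}.

\begin{main}[{\cite[Theorem C]{DHI16}}]\label{B}
Let $\Lambda_1,\dots,\Lambda_n$, $n\geq 1$, be non-elementary hyperbolic groups or, more generally, groups in the class $\rss$ of Section \ref{SS:rss}. Let $\Gamma$ be a countable icc group measure equivalent to $\Lambda_1\times\dots\times\Lambda_n$, and let $L(\Gamma)=P_1\ovt P_2$ be a decomposition into II$_1$ factors.

Then one can write $\Gamma=\Gamma_1\times\Gamma_2$ and $\{1,\dots,n\}=S_1\sqcup S_2$ in such a way that
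\begin{enumerate}
\item $P_1^t=uL(\Gamma_1)u^*$ and $P_2^{1/t}=uL(\Gamma_2)u^*$, for some $t>0$ and some unitary $u\in L(\Gamma)$;
\item $\Gamma_i$ is measure equivalent to $\prod_{j\in S_i}\Lambda_j$, for $i\in\{1,2\}$.
\end{enumerate}
\end{main}

We derive both theorems from the following criterion, in which $\Gamma$ is an arbitrary icc group. It is stated in terms of Popa's intertwining relation $\prec$ and of the {\bf comultiplication} $\Delta:L(\Gamma)\to L(\Gamma)\ovt L(\Gamma)$, $\Delta(u_g)=u_g\otimes u_g$.

\begin{main}\label{C}
Let $\Gamma$ be a countable icc group and let $M=L(\Gamma)=P_1\ovt P_2$ be a decomposition into II$_1$ factors. Suppose that
\begin{equation}\label{hyp}
\Delta(P_1)\prec_{M\ovt M}M\ovt P_1\qquad\text{and}\qquad\Delta(P_2)\prec_{M\ovt M}M\ovt P_2 .
\end{equation}
Then there are a decomposition $\Gamma=\Gamma_1\times\Gamma_2$, a number $t>0$ and a unitary $u\in M$ such that $P_1^t=uL(\Gamma_1)u^*$ and $P_2^{1/t}=uL(\Gamma_2)u^*$.
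\end{main}

The closest later work is that of Drimbe \cite{Dr22}, who proved an analogue of Theorem \ref{B} for a class of groups defined by s-malleable deformations. His proof combines the strategy of \cite{DHI16} with the flip automorphism method of Isono and Marrakchi \cite{IM19}. Ding and Drimbe \cite{DD25} obtained conclusion (2) for non-amenable bi-exact groups $\Lambda_j$, when $\Gamma$ is given as a product. The method by which \cite{CdSS15,DHI16} recover subgroups from subalgebras remains in use; see \cite{CV26} for a recent instance.

\subsection{Comments on the proof of Theorem \ref{B}}
The proof in \cite{DHI16} begins by applying the relative strong solidity theorem of Popa and Vaes \cite{PV12}, and transfers a form of relative solidity to each $P_i$. Ioana's ultrapower technique \cite{Io11} then produces a decreasing sequence of subgroups, and further applications of \cite{PV12} match one of them with $P_i$. The resulting subgroups are corrected, through a series of commensurability arguments, until they split $\Gamma$. A separate study of subequivalence relations gives (2).

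We keep the first application of \cite{PV12} and replace what comes after it by three short arguments.

First, a coupling provides an $M$-bimodule which is graded by $\Gamma$, has a $P_1$-central vector, and embeds in a multiple of the coarse $P_2$-bimodule. The last two properties give a non-zero bimodular map into $L^2(\langle M,e_{P_1}\rangle)$. Applying this map to each homogeneous component of the central vector proves \eqref{hyp}.

Second, to prove Theorem \ref{C}, we call $B\subset\Gamma$ {\it $1$-bounded} if the unitaries $u_g$, $g\in B$, can be approximated uniformly in $\|\cdot\|_2$ from spaces $P_1\otimes V$ with $V\subset P_2$ finite dimensional. We define $2$-bounded sets symmetrically, and put
\begin{equation}\label{groups}
\Gamma_i=\{g\in\Gamma\mid\text{the conjugacy class of $g$ is $i$-bounded}\}.
\end{equation}
These are always normal subgroups with trivial intersection, so the problem is to show that they generate $\Gamma$. Let $\sigma$ be the automorphism of $M\ovt M$ which exchanges the two copies of $P_2$. We deduce from \eqref{hyp} that an inner perturbation $\alpha$ of $\sigma$ fixes every $u_g\otimes u_g$. The Fourier support of $\alpha(M\otimes1)$ is then invariant under conjugation, which forces it into $\Gamma_1\times\Gamma_2$. Likewise, $\alpha(1\otimes M)$ is supported on $\Gamma_2\times\Gamma_1$. As these two algebras generate $M\ovt M$, we get $\Gamma=\Gamma_1\times\Gamma_2$.

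Third, we prove (2) only after $\Gamma$ is known to be a product. At that point it follows by computing one integral on the coupling.

The proof of Theorem \ref{B} quotes Popa's intertwining theorem, a conjugacy result from \cite{OP03}, and the theorem of \cite{PV12} with a consequence recorded in \cite{KV15}. These are stated in Section \ref{S:prelim}, and all of them are also used in \cite{DHI16}. No result of \cite{DHI16} is assumed. The use of comultiplications comes from \cite{PV09,IPV10}, and the idea of studying a tensor factor through $\sigma$ comes from \cite{IM19}. Other borrowed arguments are credited where they occur.

\subsection{Organization of the paper}
After the preliminaries, Sections \ref{S:coupling}, \ref{S:product} and \ref{S:ME} carry out the three arguments above, in that order. Theorem \ref{C} is proved in Section \ref{S:product}, and Theorems \ref{B} and \ref{A} are deduced in Section \ref{S:main}.

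\section{Preliminaries}\label{S:prelim}

\subsection{Terminology}
Tracial von Neumann algebras $(\cM,\tau)$ have separable predual, and subalgebras are unital. We write $\cU(\cM)$ for the unitary group and $(\cM)_1$ for the unit ball. For $Q\subset\cM$, we write $E_Q$ for the trace preserving conditional expectation, $\mathcal N_{\cM}(Q)$ for the normalizer, and $\langle\cM,e_Q\rangle$ for the basic construction. If $\cM=Q\ovt Q_0$, then $\langle\cM,e_Q\rangle=Q\ovt\mathbb B(L^2(Q_0))$. Hence
\begin{equation}\label{basic}
L^2(\langle\cM,e_Q\rangle)=L^2(Q)\otimes\big(L^2(Q_0)\otimes L^2(Q_0)\big)
\end{equation}
is the tensor product of the trivial $Q$-bimodule and the coarse $Q_0$-bimodule. A vector $\xi$ in a bimodule is {\it $P$-central} if $x\xi=\xi x$ for all $x\in P$.

The Fourier expansion of $x\in L(\Gamma)$ is written $x=\sum_g\widehat x(g)u_g$, and for $B\subset\Gamma$ we put $x_B=\sum_{g\in B}\widehat x(g)u_g\in\ell^2(\Gamma)$. For $i\in\{1,2\}$, the other index is denoted by $i'$.

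The following standard averaging argument will be used twice.

\begin{lemma}\label{average}
Let $\pi,\rho:P\to\cM$ be unital normal $*$-homomorphisms between tracial von Neumann algebras, and $\cG\subset\cU(P)$ a group generating $P$. Suppose that $a\in\cM$ and $\delta>0$ satisfy $\langle\rho(u)\pi(u)^*,a\rangle\geq\delta$ for all $u\in\cG$.

Then there is $b\in\cM$ with $\langle b,a\rangle\geq\delta$ and $\rho(x)b=b\pi(x)$ for all $x\in P$.
\end{lemma}

\begin{proof}
The $\|\cdot\|_2$-closed convex hull of $\{\rho(u)\pi(u)^*\mid u\in\cG\}$ lies in $(\cM)_1$ and is preserved by the isometries $y\mapsto\rho(u)y\pi(u)^*$, $u\in\cG$. Take for $b$ its unique element of minimal $\|\cdot\|_2$.
\end{proof}

\subsection{Intertwining-by-bimodules}
We use Popa's theorem \cite[Theorem 2.1 and Corollary 2.3]{Po03} in the following form; see also \cite[Section 3]{Va08}.

\begin{theorem}[\cite{Po03}]\label{popa}
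Let $P,Q$ be von Neumann subalgebras of $(\cM,\tau)$, and $\cG\subset\cU(P)$ a group generating $P$. The following conditions are equivalent, and are denoted by $P\prec_{\cM}Q$.
\begin{enumerate}
\item There are $r\geq1$, a possibly non-unital normal $*$-homomorphism $\psi:P\to\mathbb M_r(Q)$ and a non-zero $v\in\mathbb M_{1,r}(\cM)$ with $xv=v\psi(x)$ for all $x\in P$.
\item No sequence $w_k\in\cG$ satisfies $\|E_Q(aw_kb)\|_2\to0$ for all $a,b\in\cM$.
\item $L^2(\langle\cM,e_Q\rangle)$ contains a non-zero $P$-central vector.
\end{enumerate}
\end{theorem}

\begin{proposition}[{\cite[Proposition 12]{OP03}}]\label{OP}
Let $M=P_1\ovt P_2$ be a tensor product of II$_1$ factors, and $Q\subset M$ a II$_1$ subfactor such that $Q'\cap M$ is a factor. If $Q\prec_MP_1$, then $uQu^*\subset P_1^t$ for some $u\in\cU(M)$ and some amplified decomposition $M=P_1^t\ovt P_2^{1/t}$.
\end{proposition}

The next consequence is well known; compare \cite{OP03} and the end of \cite[Section 6]{DHI16}.

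\begin{lemma}\label{conjugacy}
Let $M=P_1\ovt P_2=Q_1\ovt Q_2$ be two decompositions into II$_1$ factors, with $Q_i\prec_MP_i$ for $i\in\{1,2\}$. Then $P_1^t=uQ_1u^*$ and $P_2^{1/t}=uQ_2u^*$, for some $t>0$ and $u\in\cU(M)$.
\end{lemma}

\begin{proof}
The hypothesis is unaffected by amplifying or unitarily conjugating a decomposition. By Proposition \ref{OP} we may thus assume that $Q_1\subset P_1$. Put $D=Q_1'\cap P_1$. Then $Q_2=Q_1'\cap M=D\ovt P_2$, so $D$ is a factor and $P_1=Q_1\ovt D$. If $D$ were diffuse, a sequence in $\cU(D)$ tending weakly to $0$ would contradict $Q_2\prec_MP_2$. Hence $D\cong\mathbb M_k(\mathbb C)$, and $t=1/k$ works.
\end{proof}

\subsection{Tight sets}
Let $\cM=Q\ovt Q_0$ be a tensor product of tracial von Neumann algebras. For a finite dimensional subspace $V\subset Q_0$, let $p_V$ be the orthogonal projection of $L^2(\cM)$ onto $L^2(Q)\otimes V$. If $b_1,\dots,b_r$ is an orthonormal basis of $V$, then
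\begin{equation}\label{pV}
p_V(z)=\sum_{l=1}^rE_Q(zb_l^*)b_l\qquad\text{for }z\in\cM.
\end{equation}
In particular, $p_V$ maps $\cM$ into $Q\otimes V$ and is bounded for the operator norm.

\begin{definition}
A norm bounded set $\mathcal X\subset\cM$ is {\it $Q$-tight} if for each $\varepsilon>0$ there is a finite dimensional $V\subset Q_0$ with $\|z-p_V(z)\|_2\leq\varepsilon$ for all $z\in\mathcal X$.
\end{definition}

Part (3) of the next lemma is a version of a familiar fact; compare \cite[Lemma 2.5]{Va10} and \cite[Lemma 2.4]{DHI16}.

\begin{lemma}\label{tight}
The following hold.
\begin{enumerate}
\item Finite sets are $Q$-tight. If $\mathcal X$ and $\mathcal Y$ are $Q$-tight, then so are $\mathcal X^*$, $\mathcal X+\mathcal Y$ and $\mathcal X\mathcal Y$.
\item If a group $\cG\subset\cU(\cM)$ is $Q$-tight, then $\cG''\prec_{\cM}Q$.
\item If $P\prec_{\cM}Q$ and $\mathcal N_{\cM}(P)'\cap\cM=\mathbb C1$, then $(P)_1$ is $Q$-tight.
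\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only products need an argument. We have $p_V(x)p_W(y)\in Q\otimes\operatorname{span}(VW)$ and
\begin{equation}\label{product}
\|xy-p_V(x)p_W(y)\|_2\leq\|x-p_V(x)\|_2\,\|y\|+\|p_V(x)\|\,\|y-p_W(y)\|_2 .
\end{equation}
Choosing first $V$ and then $W$ makes the right side uniformly small.

(2) This follows from \eqref{pV} and Theorem \ref{popa}(2).

(3) Let $J=\{y\in\cM\mid(P)_1y\text{ is $Q$-tight}\}$. By (1), $J$ is a right ideal and $uJ=J$ for all $u\in\mathcal N_{\cM}(P)$. Since $J$ is $\|\cdot\|_2$-closed in $\cM$, we have $J=z\cM$ for a projection $z$, which must commute with $\mathcal N_{\cM}(P)$. So $z$ is $0$ or $1$. If $v=(v_1,\dots,v_r)$ is as in Theorem \ref{popa}(1), then $(P)_1v_k\subset\sum_lv_l(Q)_1$, so $v_k\in J$ for every $k$. Thus $J\neq0$, and therefore $1\in J$.
\end{proof}

\subsection{Relatively strongly solid groups}\label{SS:rss}
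For $P,Q\subset\cM$, one says that $P$ is {\it amenable relative to $Q$} if $\tau$ extends to a state on $\langle\cM,e_Q\rangle$ which is invariant under conjugation by $\cU(P)$ \cite{OP07}. This property passes to subalgebras of $P$.

The class $\rss$ of \cite{CIK13} consists of the non-amenable countable groups $\Sigma$ with the following property. Whenever $\cM=Q\rtimes\Sigma$ is a tracial crossed product and a subalgebra $P$ of $\cM$ (or of a corner of $\cM$) is amenable relative to $Q$, either $P\prec_{\cM}Q$, or the normalizer of $P$ generates an algebra amenable relative to $Q$.

\begin{theorem}\label{PV}
The following hold.
\begin{enumerate}
\item \emph{\cite[Theorem 1.4]{PV12}} Every non-elementary hyperbolic group belongs to $\rss$.
\item \emph{\cite[Lemma 5.2]{KV15}} Let $\Sigma\in\rss$, and let $Q_1,Q_2$ be commuting subalgebras of a tracial crossed product $\cM=Q\rtimes\Sigma$. If $Q_1\nprec_{\cM}Q$, then $Q_2$ is amenable relative to $Q$.
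\end{enumerate}
\end{theorem}

We will only need trivial actions, for which $\cM=Q\ovt L(\Sigma)$.

\section{From measure equivalence to intertwining}\label{S:coupling}

In this section we verify \eqref{hyp} in the setting of Theorem \ref{B}. We begin by attaching a family of bimodules to a coupling.

\begin{notation}\label{setup}
Let $\Gamma$ be a countable icc group and $\Lambda=\Lambda_1\times\dots\times\Lambda_n$, with $\Lambda_j\in\rss$. Let $(\Omega,m)$ be a coupling of $\Gamma$ and $\Lambda$, with Borel fundamental domains $X$ for $\Lambda$ and $Y$ for $\Gamma$. We identify $\Omega$ with $X\times\Lambda$, so that $m$ is the product of a finite measure $\mu$ and the counting measure, and
\[
g(x,h)=(gx,c(g,x)h),\qquad k(x,h)=(x,hk^{-1})\qquad\text{for }g\in\Gamma,\ k\in\Lambda.
\]
Here $\Gamma\curvearrowright(X,\mu)$ preserves the measure and $c:\Gamma\times X\to\Lambda$ is a cocycle. Since $m(Y)<\infty$, the set $Y$ still has finite measure when $\mu$ is replaced by almost any of its ergodic components. Changing only the measure, we therefore assume that $\mu$ is an ergodic probability measure.

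Put $M=L(\Gamma)\subset N=L^\infty(X)\rtimes\Gamma$. As $\Gamma$ is icc, $M'\cap N=L^\infty(X)^\Gamma=\mathbb C1$.

For $T\subset\{1,\dots,n\}$, let $\Lambda_T=\prod_{j\in T}\Lambda_j$, let $c_T$ be the $\Lambda_T$-component of $c$, and consider the quotient $\Gamma$-space $\Omega_T=X\times\Lambda_T$ of $\Omega$, with the product of $\mu$ and the counting measure. Denote by $v_h$ the canonical unitaries of $L(\Lambda_T)$. By the cocycle identity, there is a trace preserving $*$-homomorphism $\theta_T:N\to N\ovt L(\Lambda_T)$ with
\[
\theta_T(u_ga)=\sum_{h\in\Lambda_T}u_g\,a1_{\{x\,\mid\,c_T(g,x)=h\}}\otimes v_h\qquad\text{for }g\in\Gamma,\ a\in L^\infty(X).
\]
Writing $\theta_j=\theta_{\{j\}}$, we have
\begin{equation}\label{fusion}
(\theta_T\otimes\id)\circ\theta_j=\theta_{T\cup\{j\}}\qquad\text{for }j\notin T.
\end{equation}

Let $\cH_T$ be the $M$-bimodule $L^2(N\ovt L(\Lambda_T))$, with $x\cdot\xi\cdot y=\theta_T(x)\xi(y\otimes1)$. The map $au_g\otimes v_h\mapsto(a\otimes1_{\{h\}})\otimes\delta_g$ identifies $\cH_T$ with $L^2(\Omega_T)\otimes\ell^2(\Gamma)$, and then
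\begin{equation}\label{grading}
u_s\cdot(f\otimes\delta_g)\cdot u_t=(f\circ s^{-1})\otimes\delta_{sgt}\qquad\text{for }f\in L^2(\Omega_T),\ s,g,t\in\Gamma.
\end{equation}
\end{notation}

\begin{proposition}\label{partition}
Let $M=P_1\ovt P_2$ be a decomposition into II$_1$ factors. Then there is a partition $\{1,\dots,n\}=S_1\sqcup S_2$ such that for $i\in\{1,2\}$,
\begin{enumerate}
\item $\cH_{S_{i'}}$ contains a non-zero $P_i$-central vector, and
\item $\Delta(P_i)\prec_{M\ovt M}M\ovt P_i$.
\end{enumerate}
\end{proposition}

The proof rests on two lemmas. The first follows the opening move of \cite[Proposition 5.5]{DHI16}, and is the only place where the assumption $\Lambda_j\in\rss$ is used.

\begin{lemma}\label{dichotomy}
For each $j$ there is $i\in\{1,2\}$ such that $\theta_j(P_i)\prec_{N\ovt L(\Lambda_j)}N$.
\end{lemma}

\begin{proof}
Suppose not. By Theorem \ref{PV}(2), $\theta_j(P_2)$ is amenable relative to $N$. Its normalizer generates an algebra containing $\theta_j(M)$, so $\theta_j(M)$ is amenable relative to $N$, by the definition of $\rss$. We will show that this makes $\Lambda_j$ amenable, a contradiction.

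Let $\varphi$ be a state on $N\ovt\mathbb B(\ell^2(\Lambda_j))$ witnessing the relative amenability. The unitaries $\theta_j(u_g)$ normalize the subalgebra $L^\infty(X\times\Lambda_j)$ and implement the action of $\Gamma$ on it. So $\varphi$ restricts to a $\Gamma$-invariant state on $L^\infty(X\times\Lambda_j)$ which extends $\mu$. The formula $\int E(F)a\,d\mu=\varphi(Fa)$, for $a\in L^\infty(X)$, then defines a $\Gamma$-equivariant conditional expectation $E:L^\infty(X\times\Lambda_j)\to L^\infty(X)$.

Let $\Lambda$ act on $\ell^\infty(\Lambda_j)$ by left translation through its $j$-th coordinate. For $f\in\ell^\infty(\Lambda_j)$, define $\widetilde f\in L^\infty(\Omega)$ by $\widetilde f(x,h)=E(1\otimes h\cdot f)(x)$. Over the set $\{x\mid c(g,x)=k\}$, the functions $(1\otimes kh\cdot f)\circ g$ and $1\otimes h\cdot f$ agree. Applying $E$ gives $\widetilde f(gx,kh)=\widetilde f(x,h)$ on this set. Thus $\widetilde f$ is $\Gamma$-invariant. For $k\in\Lambda$ we have $\widetilde{k\cdot f}=\widetilde f\circ k^{-1}$, and $k^{-1}Y$ is again a fundamental domain for $\Gamma$. Hence $f\mapsto m(Y)^{-1}\int_Y\widetilde f\,dm$ is an invariant mean on $\Lambda_j$.
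\end{proof}

\begin{lemma}\label{add}
Suppose that $\theta_j(P_i)\prec_{N\ovt L(\Lambda_j)}N$. Let $T\not\ni j$ and $0\neq\xi\in\cH_T$. Then there is a bounded $P_i$-bimodular map $\Phi:\cH_T\to\cH_{T\cup\{j\}}$ with $\Phi(\xi)\neq0$.
\end{lemma}

\begin{proof}
We first show that
\[
\mathcal V=\{b\in N\ovt L(\Lambda_j)\mid\theta_j(x)b=b(x\otimes1)\text{ for all }x\in P_i\}
\]
is non-zero. For $h\in\Lambda_j$, let $q_h$ be the orthogonal projection of $L^2(N)$ onto the closed span of the elements $u_ga$, where $g\in\Gamma$ and $a$ is supported on $\{x\mid c_{\{j\}}(g,x)=h\}$. Then $\theta_j(y)=\sum_hq_h(y)\otimes v_h$ for all $y\in N$. By Theorem \ref{popa}(2), there are $\delta>0$ and a finite set $F\subset\Lambda_j$ such that
\[
\Big\langle\theta_j(u)(u^*\otimes1),\sum_{h\in F}1\otimes v_h\Big\rangle=\sum_{h\in F}\|q_h(u)\|_2^2\geq\delta\qquad\text{for all }u\in\cU(P_i).
\]
Lemma \ref{average} now gives $\mathcal V\neq0$.

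If $b\in\mathcal V$ and $u\in\cU(P_1)\cup\cU(P_2)$, then $\theta_j(u)b(u^*\otimes1)\in\mathcal V$. This operation conjugates $E_N(b^*b)$ by $u$. So the supremum of the support projections of the elements $E_N(b^*b)$, $b\in\mathcal V$, belongs to $M'\cap N=\mathbb C1$, and thus equals $1$.

For $b\in\mathcal V$, define $\Phi_b:\cH_T\to\cH_{T\cup\{j\}}$ by $\Phi_b(\eta)=(\theta_T\otimes\id)(b)\,(\eta\otimes1)$. By \eqref{fusion}, $\Phi_b$ is $P_i$-bimodular. Since $\|\Phi_b(\xi)\|^2=\langle\theta_T(E_N(b^*b))\xi,\xi\rangle$, the previous paragraph shows that $\Phi_b(\xi)\neq0$ for some $b\in\mathcal V$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{partition}]
By Lemma \ref{dichotomy}, we can choose the partition so that $\theta_j(P_i)\prec N$ whenever $j\in S_{i'}$. By symmetry, it is enough to treat $i=1$. Put $\cH=\cH_{S_2}$.

(1) Start from the $P_1$-central vector $1\in\cH_\emptyset=L^2(N)$, and apply Lemma \ref{add} once for each $j\in S_2$. The result is a non-zero $P_1$-central vector $\xi\in\cH$.

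(2) By \eqref{grading}, $\cH_{\{1,\dots,n\}}=L^2(\Omega)\otimes\ell^2(\Gamma)$ is the orthogonal sum of the subspaces
\[
u_s\cdot(L^2(Y)\otimes\delta_e)\cdot u_t=L^2(sY)\otimes\delta_{st},\qquad s,t\in\Gamma.
\]
It is therefore a multiple of the coarse $M$-bimodule, and hence of the coarse $P_2$-bimodule. Starting from $\xi$, apply Lemma \ref{add} to $P_2$, once for each $j\in S_1$, and then project onto a suitable coarse summand. We obtain a bounded $P_2$-bimodular map
\[
\Phi:\cH\to L^2(P_2)\otimes L^2(P_2)\qquad\text{with}\qquad\Phi(\xi)\neq0.
\]

Let $\mathcal K\subset\cH$ be the space of $P_1$-central vectors, which is a $P_2$-bimodule. For $\eta,\eta'\in\mathcal K$, the normal functional $x\mapsto\langle x\cdot\eta,\eta'\rangle$ on the factor $P_1$ is tracial, so it equals $\langle\eta,\eta'\rangle\tau$. Thus $x\otimes\eta\mapsto x\cdot\eta$ extends to an $M$-bimodular isometry $U:L^2(P_1)\otimes\mathcal K\to\cH$. In view of \eqref{basic},
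\[
\Psi=(\id\otimes\Phi|_{\mathcal K})\circ U^*:\cH\to L^2(\langle M,e_{P_1}\rangle)
\]
is a bounded $M$-bimodular map, and $\Psi(\xi)=1\otimes\Phi(\xi)\neq0$.

Write each $\eta\in\cH$ as $\sum_g\eta_g$, with $\eta_g\in L^2(\Omega_{S_2})\otimes\delta_g$. Define an isometry $W:\cH\to L^2(M)\otimes\cH$ by $W(\eta)=\sum_gu_g\otimes\eta_g$. By \eqref{grading}, $W(x\cdot\eta\cdot y)=\Delta(x)W(\eta)\Delta(y)$ for all $x,y\in M$. Hence the vector
\[
(\id\otimes\Psi)(W(\xi))=\sum_{g\in\Gamma}u_g\otimes\Psi(\xi_g)
\]
of $L^2(M)\otimes L^2(\langle M,e_{P_1}\rangle)=L^2(\langle M\ovt M,e_{M\ovt P_1}\rangle)$ is $\Delta(P_1)$-central. It is non-zero, because $\sum_g\Psi(\xi_g)=\Psi(\xi)\neq0$. Theorem \ref{popa}(3) gives the conclusion.
\end{proof}

\section{From intertwining to product decompositions}\label{S:product}

This section contains the proof of Theorem \ref{C}, and is independent of the previous one. Throughout, $\Gamma$ is a countable icc group and $M=L(\Gamma)=P_1\ovt P_2$ satisfies \eqref{hyp}. Every pair $(s,t)\neq(e,e)$ in $\Gamma\times\Gamma$ has an infinite orbit under simultaneous conjugation, so
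\begin{equation}\label{irreducible}
\Delta(M)'\cap(M\ovt M)=\mathbb C1 .
\end{equation}

\begin{definition}
A set $B\subset\Gamma$ is {\it $i$-bounded} if $\{u_g\mid g\in B\}$ is $P_i$-tight in $M=P_i\ovt P_{i'}$.
\end{definition}

By Lemma \ref{tight}(1), the $i$-bounded sets include the finite sets, and are closed under subsets, inverses and products. If $B$ is both $1$-bounded and $2$-bounded, then the orthonormal set $\{u_g\mid g\in B\}$ is totally bounded in $L^2(M)$, so $B$ is finite. It follows that the sets $\Gamma_1,\Gamma_2$ defined in \eqref{groups} are normal subgroups. Since $\Gamma$ is icc, $\Gamma_1\cap\Gamma_2=\{e\}$.

We show in three steps that these subgroups satisfy Theorem \ref{C}.

\subsection{Step 1: the Fourier support of $P_i$}
We first restate \eqref{hyp} in terms of Fourier coefficients, in the spirit of the transfer of rigidity argument of \cite{PV09}.

\begin{lemma}\label{support}
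Let $i\in\{1,2\}$.
\begin{enumerate}
\item For each $\varepsilon>0$ there is an $i$-bounded set $B$ with $\|x-x_B\|_2\leq\varepsilon$ for all $x\in(P_i)_1$.
\item For each $\delta>0$, the set $\{g\in\Gamma\mid\|E_{P_i}(u_g)\|_2\geq\delta\}$ is $i$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The normalizer of $\Delta(P_i)$ generates an algebra containing $\Delta(M)$. By \eqref{hyp}, \eqref{irreducible} and Lemma \ref{tight}(3), the unit ball of $\Delta(P_i)$ is $(M\ovt P_i)$-tight. So for each $k\geq1$ there is a finite dimensional $V_k\subset P_{i'}$ such that, for all $x\in(P_i)_1$,
\[
\sum_{g\in\Gamma}|\widehat x(g)|^2\,\|u_g-p_{V_k}(u_g)\|_2^2=\|\Delta(x)-(\id\otimes p_{V_k})\Delta(x)\|_2^2\leq4^{-k}\varepsilon^2 .
\]
The set $B=\{g\mid\|u_g-p_{V_k}(u_g)\|_2^2\leq2^{-k}\text{ for all }k\geq1\}$ is $i$-bounded. By Markov's inequality, $\sum_{g\notin B}|\widehat x(g)|^2\leq\sum_{k\geq1}2^k4^{-k}\varepsilon^2=\varepsilon^2$.

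(2) Take $B$ as in (1), with $\varepsilon<\delta^2$. If $g\notin B$, then $x=E_{P_i}(u_g)$ satisfies $\|x\|_2^2=\widehat x(g)\leq\varepsilon$. So the set in question is contained in $B$.
\end{proof}

\subsection{Step 2: the flip}
Let $\sigma$ be the automorphism of $M\ovt M$ given by
\[
\sigma(x_1x_2\otimes y_1y_2)=x_1y_2\otimes y_1x_2\qquad\text{for }x_i,y_i\in P_i.
\]

\begin{lemma}\label{flip}
There is a unitary $w\in M\ovt M$ with $\sigma(u_g\otimes u_g)=w(u_g\otimes u_g)w^*$ for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
Put $\kappa(g)=\langle\sigma(u_g\otimes u_g),u_g\otimes u_g\rangle$. The unit vector $u_g\in L^2(P_1)\otimes L^2(P_2)$ has a singular value decomposition $u_g=\sum_k\lambda_k\,a_k\otimes b_k$, where $(a_k)$ and $(b_k)$ are orthonormal and $\lambda_1\geq\lambda_2\geq\dots\geq0$. Expanding the inner product gives
\begin{equation}\label{kappa}
\kappa(g)=\sum_k\lambda_k^4\geq0 .
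\end{equation}
Let $B_1,B_2$ be the sets provided by Lemma \ref{support}(1) for $\varepsilon=1/4$. Consider the group $\cG=\{xy\mid x\in\cU(P_1),\,y\in\cU(P_2)\}$, which generates $M$.

\smallskip
\noindent{\bf Claim 1.} $\inf\{\kappa(g)\mid g\in B_1B_2\}>0$.

\smallskip
\noindent{\it Proof of Claim 1.}
As in \eqref{product}, we can choose finite dimensional spaces $V\subset P_2$ and then $W\subset P_1$ such that $\|u_{st}-p_V(u_s)p_W(u_t)\|_2\leq1/2$ for all $s\in B_1$, $t\in B_2$. By \eqref{pV}, $p_V(u_s)p_W(u_t)$ is a sum of $r=\dim V\cdot\dim W$ elementary tensors. The best approximation by such a sum is the truncated singular value decomposition. So the singular values of $u_{st}$ satisfy $\sum_{k>r}\lambda_k^2\leq1/4$. Hence $\lambda_1^2\geq3/(4r)$, and the claim follows from \eqref{kappa}.\hfill$\square$

\smallskip
\noindent{\bf Claim 2.} $\inf\{\|z_{B_1B_2}\|_2\mid z\in\cG\}>0$.

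\smallskip
\noindent{\it Proof of Claim 2.}
We use a multiplicity bound for products of Fourier truncations; estimates of this kind also appear in \cite{Ch26}. The set $B_1^{-1}B_1\cap B_2B_2^{-1}$ is $1$-bounded and $2$-bounded, so it has finite cardinality $d$. If $st=s't'$ with $s,s'\in B_1$ and $t,t'\in B_2$, then $s^{-1}s'=t(t')^{-1}$ lies in this set. Thus the product map $B_1\times B_2\to\Gamma$ is at most $d$-to-one.

Let $z=xy$, with $x\in\cU(P_1)$ and $y\in\cU(P_2)$, and put $\zeta=x_{B_1}y_{B_2}\in L^1(M)$. The Fourier coefficients of $\zeta$ vanish outside $B_1B_2$, and each is a sum of at most $d$ terms $\widehat x(s)\widehat y(t)$. By the Cauchy--Schwarz inequality, $\zeta\in L^2(M)$ and $\|\zeta\|_2\leq\sqrt d$. Moreover, $\|z-\zeta\|_1\leq\|x-x_{B_1}\|_2+\|y-y_{B_2}\|_2\leq1/2$. As $z$ is unitary, we conclude that $1/2\leq|\langle\zeta,z\rangle|\leq\sqrt d\,\|z_{B_1B_2}\|_2$.\hfill$\square$

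\smallskip
Define $\pi,\rho:M\to M\ovt(M\ovt M)$ by $\pi=(\id\otimes\Delta)\circ\Delta$ and $\rho=(\id\otimes\sigma)\circ\pi$. Orthogonality in the first tensor leg gives
\[
\tau(\rho(z)\pi(z)^*)=\sum_{g\in\Gamma}|\widehat z(g)|^2\kappa(g)\qquad\text{for }z\in M.
\]
By \eqref{kappa} and the two claims, this quantity has a positive lower bound on $\cG$. Lemma \ref{average}, with $a=1$, provides $b\in M\ovt(M\ovt M)$ such that $\tau(b)\neq0$ and $\rho(u_g)b\pi(u_g)^*=b$ for all $g$. Applying the trace to the first leg, we see that $w=(\tau\otimes\id)(b)\in M\ovt M$ is non-zero and satisfies $\sigma(u_g\otimes u_g)w=w(u_g\otimes u_g)$. By \eqref{irreducible}, $w^*w$ is a scalar, so a multiple of $w$ is unitary.
\end{proof}

\subsection{Step 3: completion of the proof of Theorem \ref{C}}
Let $w$ be as in Lemma \ref{flip}. The automorphism $\alpha=\mathrm{Ad}(w^*)\circ\sigma$ fixes every $u_g\otimes u_g$, so these unitaries normalize $R=\alpha(M\otimes1)$. Consequently, the function
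\[
\chi(s,t)=\|E_R(u_s\otimes u_t)\|_2=\|(E_{P_1}\otimes E_{P_2})(w(u_s\otimes u_t)w^*)\|_2
\]
satisfies
\begin{equation}\label{invariant}
\chi(gsg^{-1},gtg^{-1})=\chi(s,t)\qquad\text{for all }g,s,t\in\Gamma.
\end{equation}

\noindent{\bf Claim.} For each $\delta>0$, the set $\{\chi\geq\delta\}$ is contained in the Cartesian product of a $1$-bounded set and a $2$-bounded set.

\smallskip
\noindent{\it Proof of the claim.}
Choose non-zero $w_1,w_2\in\mathbb C[\Gamma\times\Gamma]$ with $\|w-w_1\|_2\leq\delta/4$ and $\|w_1\|\,\|w^*-w_2\|_2\leq\delta/4$. Then $\|wzw^*-w_1zw_2\|_2\leq\delta/2$ for every unitary $z$. Let $F\subset\Gamma$ be a finite set such that $w_1,w_2$ are supported on $F\times F$, and let $C$ be the product of the $\ell^1$-norms of their coefficients. If $\chi(s,t)\geq\delta$, the triangle inequality gives $g_1,h_1,g_2,h_2\in F$ with
\[
\|E_{P_1}(u_{g_1sh_1})\|_2\,\|E_{P_2}(u_{g_2th_2})\|_2\geq\delta/(2C).
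\]
Both factors are at most $1$. Hence $s\in F^{-1}D_1F^{-1}$ and $t\in F^{-1}D_2F^{-1}$, where the set $D_i=\{g\mid\|E_{P_i}(u_g)\|_2\geq\delta/(2C)\}$ is $i$-bounded by Lemma \ref{support}(2).\hfill$\square$

\smallskip
If $\chi(s,t)>0$, then by \eqref{invariant} and the claim, the conjugacy class of $s$ is $1$-bounded and that of $t$ is $2$-bounded. In other words, $u_s\otimes u_t$ is orthogonal to $R$ unless $s\in\Gamma_1$ and $t\in\Gamma_2$. The same argument applies to $\alpha(1\otimes M)$, with $E_{P_2}\otimes E_{P_1}$ in place of $E_{P_1}\otimes E_{P_2}$. Therefore
\begin{equation}\label{inclusions}
\alpha(M\otimes1)\subset L(\Gamma_1)\ovt L(\Gamma_2)\qquad\text{and}\qquad\alpha(1\otimes M)\subset L(\Gamma_2)\ovt L(\Gamma_1).
\end{equation}
Since $\alpha(M\otimes1)$ and $\alpha(1\otimes M)$ generate $M\ovt M$, the groups $\Gamma_1$ and $\Gamma_2$ generate $\Gamma$. They are normal and intersect trivially, so $\Gamma=\Gamma_1\times\Gamma_2$.

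By the second inclusion in \eqref{inclusions}, $L(\Gamma_1)\ovt L(\Gamma_2)$ now commutes with $\alpha(1\otimes M)$, so it is contained in $R$. Thus $\chi(s,t)=1$ for all $s\in\Gamma_1$, $t\in\Gamma_2$. By the claim, $\Gamma_i$ is itself $i$-bounded, and Lemma \ref{tight}(2) gives $L(\Gamma_i)\prec_MP_i$. As $P_{i'}$ is diffuse, $M\nprec_MP_i$, so $\Gamma_i\neq\Gamma$. Hence $\Gamma_1,\Gamma_2$ are non-trivial icc groups and $L(\Gamma_1),L(\Gamma_2)$ are II$_1$ factors. Lemma \ref{conjugacy} completes the proof.\hfill$\blacksquare$

\section{From product decompositions to measure equivalence}\label{S:ME}

In this section we split a coupling along a given product decomposition of $\Gamma$. Results of this type go back to Monod and Shalom \cite{MS02}, and the use of invariant sets of finite measure follows Sako \cite{Sa09}.

\begin{proposition}\label{ME}
In the setting of Notation \ref{setup}, suppose that $\Gamma=\Gamma_1\times\Gamma_2$ with $\Gamma_1,\Gamma_2$ infinite. Then there is a partition $\{1,\dots,n\}=S_1\sqcup S_2$ such that for $i\in\{1,2\}$,
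\begin{enumerate}
\item $\Omega_{S_{i'}}$ contains a $\Gamma_i$-invariant set $Z_i$ of finite positive measure, and
\item $\Gamma_i$ is measure equivalent to $\Lambda_{S_i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Proposition \ref{partition}, applied to $M=L(\Gamma_1)\ovt L(\Gamma_2)$, gives a partition and a non-zero $L(\Gamma_i)$-central vector $\sum_gf_g\otimes\delta_g\in\cH_{S_{i'}}$. By \eqref{grading}, $f_{sgs^{-1}}=f_g\circ s^{-1}$ for $s\in\Gamma_i$. So $\sum_g|f_g|^2$ is a non-zero, integrable, $\Gamma_i$-invariant function on $\Omega_{S_{i'}}$. Take $Z_i=\{\sum_g|f_g|^2\geq\varepsilon\}$, for small $\varepsilon>0$.

(2) Let $n_i(x)$ be the number of points of $Z_i$ above $x\in X$. The function $n_i$ is integrable and $\Gamma_i$-invariant. After shrinking $Z_i$, we may assume that it is bounded. The preimage $W_i\subset\Omega$ of $Z_i$ is invariant under $\Gamma_i\times\Lambda_{S_i}$, and has a $\Lambda_{S_i}$-fundamental domain of finite measure. We have
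\begin{equation}\label{intersection}
0<m(W_1\cap W_2)=\int_Xn_1n_2\,d\mu<\infty .
\end{equation}
Indeed, by ergodicity $\int n_1(g_1g_2x)n_2(x)\,d\mu(x)>0$ for some $g_1\in\Gamma_1$, $g_2\in\Gamma_2$, and by the invariance of $n_1$ and $n_2$ this integral equals $\int n_1n_2\,d\mu$.

By symmetry, it is enough to treat $i=1$. The function $f=\sum_{g\in\Gamma_2}1_{gW_1}$ on $\Omega$ is invariant under $\Gamma\times\Lambda_{S_1}$. Since $W_2\cap\Gamma_1Y$ is a fundamental domain for $\Gamma_2\curvearrowright W_2$, we have
\[
\int_{W_2\cap\Gamma_1Y}f\,dm=m(W_1\cap W_2).
\]
By \eqref{intersection}, $f$ is finite almost everywhere on $W_2$, and $W=W_1\cap\{f\leq C\}$ has positive measure for some $C<\infty$. The set $W$ is invariant under $\Gamma_1\times\Lambda_{S_1}$. Being contained in $W_1$, it has a $\Lambda_{S_1}$-fundamental domain of finite measure. Finally, $W\cap\Gamma_2Y$ is a fundamental domain for $\Gamma_1\curvearrowright W$, and
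\[
m(W\cap\Gamma_2Y)=\int_{Y\cap\{f\leq C\}}f\,dm\leq C\,m(Y)<\infty.
\]
Thus $W$ is a coupling of $\Gamma_1$ and $\Lambda_{S_1}$.
\end{proof}

\section{Proofs of main results}\label{S:main}

\subsection{Proof of Theorem \ref{B}}
By Theorem \ref{PV}(1), we are in the setting of Notation \ref{setup}. Proposition \ref{partition}(2) shows that \eqref{hyp} holds, so Theorem \ref{C} provides a decomposition $\Gamma=\Gamma_1\times\Gamma_2$ satisfying (1). Both $\Gamma_1$ and $\Gamma_2$ are infinite, and Proposition \ref{ME} provides a partition satisfying (2).\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{A}}
Let $G=G_1\times\dots\times G_n$. For $T\subset\{1,\dots,n\}$, let $\pi_T$ be the projection of $G$ onto $G_T=\prod_{j\in T}G_j$. Choose non-elementary hyperbolic lattices $\Lambda_j<G_j$. With Haar measure and the action $(g,h)\omega=g\omega h^{-1}$, the space $\Omega=G$ is a coupling of $\Gamma$ and $\Lambda=\Lambda_1\times\dots\times\Lambda_n$. We apply Notation \ref{setup} to it. This may change the measure, but not the Borel space or the actions.

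Suppose that $L(\Gamma)$ is not prime. By Theorem \ref{B}, $\Gamma=\Gamma_1\times\Gamma_2$ with $\Gamma_1,\Gamma_2$ infinite. Let $S_i$ and $Z_i$ be given by Proposition \ref{ME}. Each $\Lambda_{S_i}$ is measure equivalent to an infinite group, so $S_1$ and $S_2$ are non-empty. By irreducibility, $\pi_{S_i}(\Gamma)$ is dense in $G_{S_i}$.

The map $\pi_{S_i}$ factors through a $\Gamma$-equivariant Borel map $\Omega_{S_i}=G/\Lambda_{S_{i'}}\to G_{S_i}$. Pushing forward the normalized measure on $Z_{i'}$, we get a probability measure $\nu$ on $G_{S_i}$ which is invariant under left translation by $\pi_{S_i}(\Gamma_{i'})$. Take a compact set $C$ with $\nu(C)>1/2$. Each $\gamma\in\pi_{S_i}(\Gamma_{i'})$ satisfies $\gamma C\cap C\neq\emptyset$, so $\gamma\in CC^{-1}$. Therefore $K_i=\overline{\pi_{S_i}(\Gamma_{i'})}$ is compact.

We finish as in \cite[Section 7.3]{DHI16}. The group $K_i$ is normalized by the dense subgroup $\pi_{S_i}(\Gamma)$ of $G_{S_i}$, so $K=K_1\times K_2$ is a compact normal subgroup of $G=G_{S_1}\times G_{S_2}$. The subgroup $\Gamma K$ is closed. It contains $\Gamma_1$ and $\{e\}\times K_2$, hence $\pi_{S_1}(\Gamma_1)\times\{e\}$. It also contains $K_1\times\{e\}$, hence $\pi_{S_1}(\Gamma)\times\{e\}$. By density it contains $G_{S_1}\times\{e\}$, and by symmetry $\Gamma K=G$. So $K$ has countable index in $G$, and is open by the Baire category theorem. Its image in each $G_j$ is then a compact open normal subgroup, contrary to the hypothesis.

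For the last assertion, a connected non-compact group has no compact open subgroup. A connected non-compact simple Lie group with finite center has a cocompact lattice \cite{Bo63}. In rank one, such a lattice acts properly and cocompactly on a negatively curved symmetric space, so it is non-elementary hyperbolic.\hfill$\blacksquare$

\end{document}
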